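\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{{\cal D}}
\newcommand{\LL}{{\cal L}}
\newcommand{\T}{{\cal T}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Umbral Meixner polynomials: classification of the\\[1mm] orthogonal polynomials of Boas--Buck type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We complete the classification of orthogonal polynomials with a generating function $A(t)B(xC(t))$, where $A,B,C$ are unknown formal power series. These are the orthogonal Sheffer sequences of all umbral calculi $\D x^n=\mu_nx^{n-1}$. The cases $B=\exp$ and $C(t)=t$ were solved by Meixner and Chihara. For $C(t)\ne t$ we obtain a finite explicit list of families, with no assumption on $\mu_n$. Besides classical and Dunkl-classical polynomials, it contains analogues of the Meixner class of orders $2$, $3$ and $4$, and of no higher order. It also contains three elliptic families with $\mu_n=\zeta^n n$, where $\zeta$ is a root of unity of order $2$, $3$ or $4$.

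\medskip
{\it Keywords}: umbral calculus; Boas--Buck polynomials; Meixner theorem; elliptic integrals

\medskip
{\it AMS classification}: 05A40, 33C47, 42C05
\end{abstract}

\section{Introduction}

Consider monic polynomials $P_n(x)$, $\deg P_n=n$, with complex coefficients. By Favard's theorem \cite{Chi}, they are orthogonal with respect to a nondegenerate linear functional $\sigma$ exactly when
\begin{equation}\label{rec}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x),\qquad u_n\ne0\quad(n\ge1).
\end{equation}

An umbral calculus \cite{Roman} is specified by numbers $\mu_0=0$ and $\mu_n\ne0$, $n\ge1$. Its derivative and its exponential are
\[
\D x^n=\mu_nx^{n-1},\qquad B(z)=\sum_{n\ge0}\frac{z^n}{\mu_n!},\qquad \mu_n!=\mu_1\cdots\mu_n .
\]
Zhedanov \cite{Zh} studied Hahn's characterization of the classical polynomials with the sequence $\mu_n$ as an unknown. He asked when $P_n$ and $\D P_{n+1}$ are both orthogonal. He analyzed a local case, where $\mu_n$ obeys a recurrence with constant coefficients, and found a nonlocal elliptic example.

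The other basic characterization theorem of the subject is due to Meixner \cite{Mei}. Its umbral version allows any lowering operator $\bar C(\D)=\D+\bar c_2\D^2+\cdots$ of the calculus, and requires that it reproduce the family:
\begin{equation}\label{low}
\bar C(\D)P_n=\mu_nP_{n-1}.
\end{equation}
Let $C$ be the compositional inverse of $\bar C$. Then (\ref{low}) is equivalent \cite{Roman} to the existence of a generating function
\begin{equation}\label{BB}
G(x,t)=A(t)\,B(xC(t))=\sum_{n\ge0}P_n(x)\frac{t^n}{\mu_n!},\qquad A(0)=1,\quad C(t)=t+O(t^2).
\end{equation}
These generating functions were introduced by Boas and Buck \cite{BB} in 1956. The problem is to decide which of them generate orthogonal polynomials.

The known results fix one of the ingredients in advance. Meixner \cite{Mei} took $B=\exp$. Chihara \cite{Chi68} solved the Brenke case $C(t)=t$, which gives the Hermite, generalized Hermite and Laguerre polynomials and several $q$-analogues. Particular hypergeometric series $B$ were treated by Kholodov \cite{Kh}; for $B=(1-z)^{-1}$ and $B=(1-z)^{-\lambda}$ see also \cite{BD,Dem}. Kubo and Kuo \cite{KK} fixed a measure of the Meixner class and found all possible $B$. Elliptic examples occur in the work of Carlitz \cite{Car} and in the theory of cubic and quartic birth and death processes \cite{GLRV,Val}. Characterization problems of this kind are surveyed in \cite{AS}, and the general problem is described as wide open in \cite{Ans}.

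Our purpose is to solve the general problem. Theorem 1 lists all triples $(A,B,C)$ with $C(t)\ne t$ that generate orthogonal polynomials. Together with Chihara's theorem this is a complete classification. We assume neither convergence, nor positivity, nor any particular form of $\mu_n$.

In Section 2 we fix $A$ and $C$, which makes the problem linear in $\mu_n$.

In Section 3 we state the theorem and identify the known families in it.

In Section 4 we show that $\sum\mu_nz^n$ satisfies differential equations with regular singularities. Their monodromy yields an alternative: either $\mu_n$ is eventually a quasi-polynomial, or $(A,C)$ is of one of three explicit types. Borrowing the terms of \cite{Zh}, we speak of the local and the nonlocal case.

The nonlocal case is solved in Section 5 and the local case in Section 6.

\section{Necessary and sufficient conditions}

We write $[t^j]F$ for the coefficient of $t^j$ in $F$, and put
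\[
c=\frac Ct,\qquad k=\frac{C}{tC'},\qquad H=t\partial_t,\qquad e_n=AC^n .
\]
Every power series has a unique expansion in $e_0,e_1,\dots$. Let $\mu=(\mu_n)_{n\ge0}$ be any sequence; for the moment we allow zero terms and $\mu_0\ne0$. Define $X=X_\mu:\CC[[t]]\to t^{-1}\CC[[t]]$ termwise by $Xe_n=\mu_ne_{n-1}$, and write
\[
Xt^n=\sum_{j\ge0}(L_j\mu)_n\,t^{n+j-1},\qquad L_0\mu=\mu .
\]
We call $\mu$ {\it admissible} if $L_j\mu=0$ for all $j\ge3$, that is, if
\begin{equation}\label{tri}
Xt^n=\mu_nt^{n-1}+b_nt^n+\nu_nt^{n+1},\qquad n\ge0,
\end{equation}
with some $b_n,\nu_n$. For a given pair $(A,C)$ the admissible sequences form a vector space.

\begin{pr}
Let $\mu_0=0$ and $\mu_n\ne0$ for $n\ge1$. The polynomials (\ref{BB}) are orthogonal if and only if $\mu$ is admissible and $\nu_n\ne0$ for all $n\ge0$. In this case (\ref{rec}) holds with $u_n=\mu_n\nu_{n-1}$, and $A$ is not a polynomial.
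\end{pr}
{\it Proof}. Since $G=\sum x^ne_n/\mu_n!$, we have $xG=XG$. The coefficient of $t^n$ gives
\[
\frac{xP_n}{\mu_n!}=\sum_{j=0}^{n+1}(L_j\mu)_{n+1-j}\frac{P_{n+1-j}}{\mu_{n+1-j}!},
\]
and we compare this with (\ref{rec}). If $A$ were a polynomial of degree $n$, then $XA=0$ would give $\nu_n=0$. \hfill$\Box$

\medskip
A triple $(A,C,\mu)$ satisfying these conditions will be called a {\it solution}. We need two ways of computing $X$.

First, put $\phi=A/c$ and $\psi=1/(kA)$. By Lagrange inversion, the coefficient of $e_m$ in $t^n$ is $[t^{m-n}]\psi c^{-m}$. Also $e_{m-1}=t^{m-1}\phi c^m$. Therefore
\begin{equation}\label{Lj}
(L_j\mu)_n=\sum_{i=0}^j\ell_{ji}(n+i)\mu_{n+i},\qquad
\ell_{ji}(m)=[t^{j-i}u^i]\,\phi(t)\psi(u)\Big(\frac{c(t)}{c(u)}\Big)^m ,
\end{equation}
and the $\ell_{ji}$ are polynomials.

Second, the operator $K=k\,(H-tA'/A)$ satisfies $Ke_n=ne_n$, so that $XK-KX=X$. Write $K=H+K_1+K_2+\cdots$ and $X=X_{-1}+X_0+\cdots$, where the subscript is the shift of degree. Then
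\begin{equation}\label{comm}
(j+1)X_j=\sum_{i=1}^{j+1}[X_{j-i},K_i],\qquad j\ge0 .
\end{equation}

\begin{lem}
Let $\xi$ be a finitely supported sequence with last nonzero term $\xi_D$.

(i) The equations $(L_j\xi)_D=0$, $j\ge3$, hold if and only if $A=p\,c^{1-D}$ with a polynomial $p$ of degree at most $2$. For $D=0$ this is equivalent to the admissibility of $\xi$.

(ii) If $\xi$ is admissible and has more than one nonzero term, then $C$ is algebraic.
\end{lem}
{\it Proof}. We have $X_\xi t^D=\xi_Dt^{D-1}Ac^{D-1}$ and $X_\xi t^n=0$ for $n>D$, which gives (i). If $\xi_{D'}$ is the preceding nonzero term, then $X_\xi t^{D'}=t^{D-1}p\,(\xi_{D'}C^{D'-D}+{\rm const})$. This must be a Laurent polynomial, which gives (ii). \hfill$\Box$

\medskip
Two transformations of solutions only rescale the variable of $P_n$. The first is
\[
(A(t),C(t),\mu_n)\mapsto(A(at),\,C(at)/a,\,a'\mu_n),\qquad aa'\ne0 .
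\]
The second applies when $A$ is even and $C$ is odd. It multiplies $\mu_n$ by a nowhere zero sequence $\chi_n$ of period $2$. In that case $X_{\chi\mu}t^n=\chi_nX_\mu t^n$ and $b_n=0$, so $u_n$ is multiplied by $\chi_0\chi_1$. Solutions related by these transformations are called {\it equivalent}.

\section{The list of solutions}

Below, $p$ and $q$ are polynomials of degree at most $2$ with constant term $1$, and $p_2,q_2$ are their coefficients of $t^2$. We use the notation
\[
n_\eta=n+\eta(1-(-1)^n),\quad
\omega(z)=\frac{\Gamma((z+1)/2)}{\Gamma(z/2)},\quad
(z)_d=z(z+1)\cdots(z+d-1).
\]
Formulas for $\mu_n$ refer to $n\ge1$, and those for $\nu_n$ to $n\ge0$. In H2 and H3 the value $\nu_0$ is understood by continuity in $\gamma$ or $\lambda$.

\begin{thm}
Let $C(t)\ne t$. The polynomials (\ref{BB}) are orthogonal if and only if $(A,C,\mu)$ is equivalent to one of the following triples. The free parameters are complex, and are restricted only by the requirement that all the listed $\mu_n$ and $\nu_n$ be defined and nonzero.

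\medskip\noindent{\bf Hypergeometric families.}
\begin{itemize}
\item[\rm H1.] $C=\dfrac t{1-t}$, \ $A=(1-t)^{-\gamma}$, \ $\mu_n=\dfrac{n(n+a)}{n+\gamma-1}$, \ $\nu_n=n+\gamma$.

\item[\rm H2.] $C=\dfrac t{(1-t)^2}$, \ $A=(1+t)^\delta(1-t)^{-\gamma}$ with $\delta\in\{0,1\}$. With $n^*=n+\gamma-\delta$,
\[
\mu_n=\frac{n(an+a')}{(2n+\gamma-2)(2n+\gamma-1)},\quad
\nu_n=\frac{n^*(an^*-a')}{(2n^*-\gamma+2)(2n^*-\gamma+1)}.
\]

\item[\rm H3.] $C=t/q$, \ $q=1+\beta t+t^2$, \ $A=p\,q^{-\lambda}$, where $p$ divides $1-t^2$. With $n^*=n+2\lambda-\deg p$,
\[
\mu_n=\frac{f_n}{n+\lambda-1},\qquad \nu_n=\frac{f_n^*}{n^*-\lambda+1},
\]
and one of the following holds:

{\rm(a)} $f_n=n$, $f_n^*=n^*$;

{\rm(b)} $\beta=0$, $p$ is even, and $(f_n,f_n^*)$ equals $(n,n^*)$ for even $n$ and $(an+a',an^*-a')$ for odd $n$;

{\rm(c)} $\beta=0$, $p=1+t$, $f_n=n_\eta$, $f_n^*=n^*-\eta(1+(-1)^n)$.

\item[\rm H4.] $C=t/q$, \ $A=p/q$, \ $\mu_n=1$, \ $\nu_0=q_2-p_2$, \ $\nu_n=q_2$ for $n\ge1$.

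\item[\rm H5.] $C=\dfrac t{\sqrt{1-t^2}}$, \ $A=(1-t^2)^{-\gamma/2}$, \ $\mu_n=\dfrac{n_\eta}{\omega(n+\gamma-1)}$, \ $\nu_n=-2\omega(n+\gamma)$.
\end{itemize}

\noindent{\bf Meixner families of order $d$.} Here $q\ne1$ and
\[
C(t)=\Big(\frac1d\int_0^tv^{1/d-1}q(v)^{-1/d}\,dv\Big)^d .
\]
\begin{itemize}
\item[\rm M1.] $d=1$, \ $A'/A=(a+a't)/q$, \ $\mu_n=n$, \ $\nu_n=q_2n-a'$.

\item[\rm M2.] $q=(1-t)(1-\kappa t)$, \ $A=A_0\,c^{j/d}$,
\[
\mu_n=(dn+j-d+1)_d,\qquad \nu_n=\kappa\,(dn+j+d\gamma)_d .
\]
The integer $j$ satisfies $1\le j\le d$ if $A_0=1$, and $0\le j\le d-1$ otherwise. The remaining data are
\[
\begin{array}{c|c|c|l}
d&\kappa&A_0&\\ \hline
1&\ne0&1&\gamma=0\\
2&\ne0,1&(1-t)^{-\gamma_1}(1-\kappa t)^{-\gamma_2}&\gamma_i\in\{0,\frac12\},\ \gamma=\gamma_1+\gamma_2\\
2&1&(1-t)^{-\gamma}&\gamma\in\CC\\
3&1&(1-t)^{-\gamma}&\gamma\in\{0,\frac13,\frac23\}\\
4&1&(1-t)^{-\gamma}&\gamma\in\{0,\frac12\}
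\end{array}
\]
\end{itemize}

\noindent{\bf Twisted elliptic families.} Here $\mu_n=\zeta^nn$ and $\nu_n=q_2\zeta^n(n+1)$.
\begin{itemize}
\item[\rm T1.] $\zeta=-1$, \ $q=1+2\beta t-t^2$, \ $C'=(q(t)q(-t))^{-1/2}$, \ $A=q(-t)^{-1/2}$.
\item[\rm T2.] $\zeta=e^{\pm2\pi i/3}$, \ $q=(1-t)(1-\zeta^2t)$, \ $C'=(1-t^3)^{-2/3}$,\\ $A=(1-\zeta^2t)^{-1/3}(1-\zeta t)^{-2/3}$.
\item[\rm T3.] $\zeta=i$, \ $q=1-t^2$, \ $C'=(1-t^4)^{-1/2}$, \ $A=(1+t^2)^{-1/2}$.
\end{itemize}

\noindent{\bf Sporadic families.} Here $A=1/(1-t)$, $\nu_n=-\mu_{n+1}$, and $\chi_{n+2}=\chi_n$.
\begin{itemize}
\item[\rm S1.] $C=t/(1-t^2)$, \ $\mu_n=\chi_n$.
\item[\rm S2.] $C=t/\sqrt{1-t^2}$, \ $\mu_n=\chi_n\,\omega(n)$.
\item[\rm S3.] $C=\frac12\log\frac{1+t}{1-t}$, \ $\mu_n=\chi_n\,n$.
\end{itemize}
\end{thm}

The entries overlap for some special values of the parameters.

H1 gives the Laguerre polynomials, and H2 the Jacobi and Bessel polynomials. H3(a) gives the Jacobi polynomials whose two parameters differ by $0$ or $\pm1$, as in \cite{Dem}. H3(b) gives the generalized Gegenbauer polynomials and their Bessel limit, and H3(c) the little $-1$ Jacobi polynomials \cite{VZ}. H4 is the free Meixner class \cite{BD}, and H5 gives the generalized Hermite polynomials. M1 is Meixner's class. The cases $\eta=0$ of H5 and $d=1$ of M2 appear in \cite{KK}. For $d=2$, M2 contains the Stieltjes--Carlitz polynomials \cite{Car}, and for $d=3,4$ it contains polynomials of the birth and death processes of \cite{GLRV,Val}. We have not found the generating functions T1--T3 and S1--S3 in the literature.

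\section{Local and nonlocal solutions}

From now on $c=1+c_Nt^N+\cdots$ with $c_N\ne0$. Put
\[
M(z)=\sum_{n\ge0}\mu_nz^n,\qquad\theta=z\partial_z,\qquad
\Lambda_j=\sum_{i=0}^jz^{j-i}\ell_{ji}(\theta).
\]
By (\ref{Lj}), $\Lambda_jM$ differs from $\sum_{n\ge0}(L_j\mu)_nz^{n+j}$ by a polynomial. So for admissible $\mu$ the series $m=M$ has the property
\begin{equation}\label{pol}
\Lambda_jm\ \mbox{ is a polynomial for every } j\ge3 .
\end{equation}
The definition of $\ell_{ji}$ gives
\begin{equation}\label{Lam}
\sum_{j\ge0}u^j\Lambda_j=\phi(zu)\psi(u)\sum_{i\ge0}\frac1{i!}\Big(\log\frac{c(zu)}{c(u)}\Big)^i\theta^i .
\end{equation}
By Taylor's formula, every analytic germ $m$ therefore satisfies, as a formal series in $u$,
\begin{equation}\label{F}
F(z,u):=\sum_{j\ge0}u^j\Lambda_jm(z)=\phi(zu)\,\psi(u)\,m\Big(\frac{C(zu)}{C(u)}\Big).
\end{equation}

Let $\Omega$ be the complex plane punctured at $0$ and at the $N$th roots of unity. We use two standard facts on a regular singular point, in particular on a simple pole of a first order system \cite{CL}. Formal power series solutions converge there, and all solutions have at most power growth in sectors.

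\begin{lem}
A formal power series with property (\ref{pol}) converges. An analytic germ with property (\ref{pol}) continues along every path in $\Omega$, and has at most power growth at the punctures and at infinity.
\end{lem}
{\it Proof}. By (\ref{Lam}), $\Lambda_{3N}=\frac16c_N^3(z^N-1)^3\theta^3+\cdots$, where the coefficients of $\theta^2,\theta,1$ are polynomials of degree at most $3N$. Hence the equation $\Lambda_{3N}m={\rm polynomial}$ has no singularities in $\Omega$, and is regular singular at $0$ and $\infty$.

It remains to bound the growth at a root of unity $\zeta$. The vector field $k(t)t\partial_t+k(u)u\partial_u$ annihilates $C(t)/C(u)$. So (\ref{F}) implies
\begin{equation}\label{pde}
(k(zu)-k(u))\,\theta F=(h(z,u)-k(u)u\partial_u)F
\end{equation}
with some $h\in\CC[z][[u]]$. The series $k$ is not constant, and the polynomials $z^j-1$ have simple zeros. Thus $k(zu)-k(u)=(z-\zeta)^\delta\Delta(z,u)$, where $\delta\in\{0,1\}$, $\Delta\in\CC[z][[u]]$ and $\Delta(\zeta,u)\ne0$.

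Let $u^l$ be the lowest power in $\Delta(\zeta,u)$. Take the coefficients of $u^l,u^{l+1},u^{l+2}$ in (\ref{pde}). By (\ref{pol}), the vector ${\bf m}=(m,\Lambda_1m,\Lambda_2m)^T$ satisfies
\[
(z-\zeta)^\delta R_1(z)\,\theta{\bf m}=R_2(z){\bf m}+{\bf r}(z)
\]
with polynomial $R_1,R_2,{\bf r}$. The matrix $R_1(\zeta)$ is triangular and invertible. So this system has at most a simple pole at $\zeta$. \hfill$\Box$

\medskip
We call $\mu$ {\it local} if
\begin{equation}\label{loc}
\mu_n=\sum_\zeta\zeta^n\pi_\zeta(n)+\xi_n,\qquad n\ge0,
\end{equation}
where $\zeta$ runs over finitely many roots of unity, the $\pi_\zeta$ are polynomials, and $\xi$ is finitely supported.

\begin{pr}
Let $(A,C,\mu)$ be a solution with $C\ne t$. Then either $\mu$ is local or, after rescaling $t$, the pair $(A,C)$ is one of the following:
\begin{itemize}
\item[\rm(I)] $C=t/(1-t)$, \ $A=(1-t)^{-\gamma}$;
\item[\rm(II)] $C=t/\sqrt{1-t^2}$, \ $A=(1+t)^\delta(1-t^2)^{-(\gamma+\delta)/2}$, \ $\delta\in\{0,1\}$;
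\item[\rm(III)] $C=t/q$, \ $q=1+\beta t+t^2$, \ $A=p\,q^{-\lambda}$, where $p$ divides $1-t^2$.
\end{itemize}
\end{pr}
{\it Proof}. Let $V$ be the space of germs $m$, at a point of $\Omega$ near $0$, with $\Lambda_jm=0$ for all $j\ge3$. It has dimension at most $3$ and is invariant under monodromy. The difference of two branches of $M$ lies in $V$. If $V=0$, then $M$ is single valued. By Lemma 2 it is rational, with finite poles only at roots of unity, and so $\mu$ is local.

Suppose that $V\ne0$. The monodromy around $0$ has an eigenvector in $V$. By Lemma 2 it can be written as $m=z^\rho f(z)$, with $f=1+f_1z+\cdots$ holomorphic at $0$. Put $\Phi=\phi c^\rho$, $\Psi=\psi c^{-\rho}$ and $y=1/C$. Then
\begin{equation}\label{PhiPsi}
A=\Phi\,c^{1-\rho},\qquad \Phi\Psi=-t^2y' .
\end{equation}
By (\ref{F}),
\begin{equation}\label{quad}
\Phi(zu)\Psi(u)f\big(C(zu)y(u)\big)\ \mbox{ has degree at most $2$ in } u.
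\end{equation}
Define polynomials $W_l(Y)=f_lY^l+\cdots$ of degree at most $l$ by $\Phi(t)f(C(t)Y)=\sum_lW_l(Y)t^l$. The coefficient of $z^l$ in (\ref{quad}) gives
\begin{equation}\label{Ql}
u^l\,\Psi(u)\,W_l(y(u))=Q_l(u),\qquad Q_l\in\CC[u],\quad\deg Q_l\le2 .
\end{equation}
In particular, $\Psi=Q_0$ is a polynomial of degree at most $2$.

\smallskip
{\it Case 1: $f$ is a polynomial.} The degrees of the $W_l$ are bounded, so the order of vanishing at $u=0$ in (\ref{Ql}) forces $W_l=0$ for large $l$. Hence $\Phi=\sum W_l(0)t^l$ is a polynomial. By (\ref{PhiPsi}), $q=ty$ is a polynomial and $\Phi\Psi=q-tq'$.

If $\deg q=1$, then $\Phi=1$ and we have (I). If $\deg q\ge2$, then $y$ has a pole at infinity, and (\ref{Ql}) with $l=\deg\Phi$ gives $\deg q=\deg\Phi+\deg\Psi\le2$. After rescaling, $q=1+\beta t+t^2$ and $\Phi\Psi=1-t^2$. This is (III).

\smallskip
{\it Case 2: $f$ is not a polynomial.} For the least $i\ge1$ with $f_i\ne0$ we have $W_i=f_iY^i+{\rm const}$, so $y^i$ is rational. Let $r\ge1$ be minimal with $Z=y^r$ rational. Then $1,y,\dots,y^{r-1}$ are linearly independent over $\CC(u)$. By (\ref{Ql}), $W_l(Y)=\tilde W_l(Y^r)$ with polynomials $\tilde W_l$. Thus $f$ is a series in $z^r$, and
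\[
\tilde W_l(Z(u))=u^{-l}Q_l(u)/\Psi(u).
\]
Choose a large $l$ with $f_l\ne0$, so that $\deg\tilde W_l=l/r$. The right side vanishes at infinity to order at least $l-2$. Its zeros and poles in $\CC\setminus\{0\}$ have order at most $2$.

It follows that the only pole of $Z$ is $u=0$, so $Z$ is a monic polynomial of degree $r$ in $1/u$. Moreover $Z(\infty)$ is a root of $\tilde W_l$ of multiplicity at least $(l-2)/r$, so $Z$ takes this value only at infinity. Hence $Z=u^{-r}-{\rm const}$. After rescaling,
\[
C=t(1-t^r)^{-1/r},\qquad\Phi\Psi=(1-t^r)^{1/r-1}.
\]

Write $f(z)=h(1-z^r)$ and consider
\[
R(t,z)=(1-t^r)^{1/r-1}\,h\Big(\frac{1-z^r}{1-t^r}\Big),
\]
which is holomorphic and nonzero near $(0,0)$. With $t=zu$, statement (\ref{quad}) says that $R(t,z)/\Psi(t)$ is a polynomial in $t$ of degree at most $2$, divided by $\Psi(t/z)$. For small $z\ne0$ the zeros of $\Psi(t/z)$ lie in the disc where $R/\Psi$ is holomorphic, so they cancel. Therefore $R$ is a polynomial in $t$ of degree at most $2$, and it is divisible by $\Psi(t)$.

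Now $R$ depends on $t$ only through $t^r$. If $r\ge3$, this forces $\Psi=1$. Then $A$ and $c$ are series in $t^r$, and (\ref{Lj}) gives $\nu=L_2\mu=0$, which is excluded. For $r=1,2$ homogeneity shows that $R$ is a finite linear combination of the functions $(1-t^r)^i(1-z^r)^{1/r-1-i}$, $i\ge0$. So a zero in $t$ common to all $z$ satisfies $t^r=1$. For $r=1$, $\Psi$ is then a power of $1-t$, and for $r=2$ it divides $1-t^2$. By (\ref{PhiPsi}) we obtain (I) or, after $t\to-t$ if needed, (II). \hfill$\Box$

\section{The nonlocal case}

Here we find all solutions, local or not, for the pairs (I)--(III).

\subsection*{The pairs (I)}
We have $K=H-t(H+\gamma)$. By (\ref{comm}), admissibility means $X_2=0$. With $f_n=(n+\gamma-1)\mu_n$, equations (\ref{comm}) for $j=0,1,2$ read
\[
b_n=f_n-f_{n+1},\quad 2\nu_n=(n+\gamma)(b_n-b_{n+1}),\quad (n+\gamma)\nu_{n+1}=(n+\gamma+1)\nu_n .
\]
Since $\nu_n\ne0$, we have $n+\gamma\ne0$, and we may normalize $\nu_n=n+\gamma$. The second difference of $f_n$ is then $2$, and $f_0=0$. This is H1.

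\subsection*{The pairs (II)}
We have $K=H-\delta t-t^2(H+\gamma)$, and admissibility means $X_2=X_3=0$. Equations (\ref{comm}) become
\begin{align}
&b_n=\delta(\mu_n-\mu_{n+1}),\nonumber\\
&2\nu_n=\delta(b_n-b_{n+1})+(n+\gamma-1)\mu_n-(n+\gamma)\mu_{n+2},\label{e1}\\
&(n+\gamma)(b_{n+2}-b_n)=\delta(\nu_n-\nu_{n+1}),\label{e2}\\
&(n+\gamma)\nu_{n+2}=(n+\gamma+1)\nu_n.\label{e3}
\end{align}
By (\ref{e3}), $n+\gamma\ne0$ for $n\ge0$, and $\nu_n/\omega(n+\gamma)$ has period $2$.

If $\delta=0$, an equivalence makes $\nu_n=-2\omega(n+\gamma)$. Put $f_0=0$ and $f_n=\mu_n\omega(n+\gamma-1)$ for $n\ge1$. Since $\omega(z)\omega(z+1)=z/2$, equation (\ref{e1}) says $f_{n+2}-f_n=2$. This is H5.

If $\delta=1$, define $\nu_{-1}$ by (\ref{e3}) with $n=-1$, and put $w_n=\mu_n+\nu_{n-1}$. By (\ref{e3}),
\[
\nu_n=(n+\gamma)(\nu_{n+2}-\nu_n),\qquad \nu_{n+1}=(n+\gamma)(\nu_{n+1}-\nu_{n-1}).
\]
So (\ref{e2}) says that $w_n-w_{n+1}$ has period $2$, that is, $w_n=an+a'+a''(-1)^n$. Equation (\ref{e1}) becomes
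\[
2w_{n+1}=(n+\gamma)w_n-(n+\gamma-1)w_{n+2},
\]
which holds only for $a=a'=a''=0$. Thus $\mu_n=-\nu_{n-1}$. The condition $\mu_0=0$ now gives $\gamma=1$. This is S2.

\subsection*{The pairs (III)}
Let $\T$ be the space of sequences that satisfy $(L_j\mu)_n=0$ for all $j\ge3$ and all $n$ beyond some $n_0$. We identify sequences that agree for large $n$. We first determine $\T$ and then deal with the initial terms.

The constant sequence $1$ gives $X=q/t$ and is admissible. Next let $\mu_n=\zeta^n/(n+\lambda-1)$, where $\zeta=1$, or $\zeta=-1$ and $\beta=0$. Then
\begin{equation}\label{int}
Xg=p(t)\,t^{-\lambda}\int t^{\lambda-2}\,\frac{1-t^2}{p(\zeta t)}\,g(\zeta t)\,dt,
\end{equation}
with termwise integration. This is checked on $g=e_n=p\,t^{-\lambda}C^{n+\lambda}$, using $C'=t^{-2}(1-t^2)C^2$. Formula (\ref{int}) gives (\ref{tri}) for every $n$ such that $\mu_n,\mu_{n+1},\dots$ are finite.

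For $\beta=-2$ we have $A=(1+t)^\delta(1-t)^{-\gamma}$. This has two representations $p\,q^{-\lambda}$, with $\lambda=\gamma/2$ and $\lambda=(\gamma+1)/2$. For $\beta=0$ and even $p$, the sequence $(-1)^n$ is admissible too. Up to $t\to-t$ there are thus four cases, and $\T$ contains the following sequences $f_n/\Pi(n)$:
\[
\begin{array}{l|l|l}
&\Pi(n)&f_n\mbox{ in the span of}\\ \hline
\beta\ne0,\pm2&n+\lambda-1&1,\ n\\
\beta=-2&(2n+\gamma-2)(2n+\gamma-1)&1,\ n,\ n^2\\
\beta=0,\ p=1+t&n+\lambda-1&1,\ n,\ (-1)^n\\
\beta=0,\ p\mbox{ even}&n+\lambda-1&1,\ n,\ (-1)^n,\ (-1)^nn
\end{array}
\]

\begin{lem}
These sequences exhaust $\T$.
\end{lem}
{\it Proof}. If the recurrence operator $L_j$ is nonzero, then $\dim\T\le j$. From $\ell_{j0}(n)=[t^j]p\,q^{1-\lambda-n}$ we see that $L_3\ne0$ in the first three rows and $L_4\ne0$ in the last. It remains to exclude $\dim\T=3$ in the first row.

Let $S$ be the shift in $n$. If $\dim\T=3$, division with remainder in $\CC(n)[S]$ gives $L_4=RL_3$ for some operator $R$. For a nonzero $L\in\CC(n)[S]$, expand $n^{-d}L\,n^d$ in descending powers of $n$, and let $I_L(d)\in\CC[d]$ be the leading coefficient. The polynomial $I_{RL}$ is the product of $I_L$ and a translate of $I_R$. Hence $I_{L_3}$ divides $I_{L_4}$.

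For integers $d\ge0$ the sequence $n^d$ has $X=C^{-1}K^d$. Therefore
\[
n^{-d}L_j\,n^d=[t^j]\,k^d/c+O(1/n).
\]
The coefficients of this expansion are polynomials in $d$, so it holds for all $d$. Here $k^d/c=q^{d+1}(1-t^2)^{-d}$, which gives
\begin{align*}
I_{L_3}&=d(d+1)\,\beta\,\Big(2+\frac{(d-1)\beta^2}6\Big),\\
I_{L_4}&=d(d+1)\Big(2+\frac{(2d-1)\beta^2}2+\frac{(d-1)(d-2)\beta^4}{24}\Big).
\end{align*}
At $d=1-12/\beta^2$ the last factor of $I_{L_3}$ vanishes, while that of $I_{L_4}$ equals $\beta^2-4\ne0$. This is a contradiction. \hfill$\Box$

\medskip
Now let $\mu$ give a solution, so that $\mu_n=f_n/\Pi(n)$ for large $n$. Since $A$ is not a polynomial, $\Pi(n)\ne0$ for $n\ge1$. If $D\ge1$ were the last index with $\mu_D\ne f_D/\Pi(D)$, Lemma 1(i) would make $A$ a polynomial. So $\mu_n=f_n/\Pi(n)$ for all $n\ge1$.

When $f_0=0$, this sequence, completed by $\mu_0=0$, is admissible. For $\Pi(0)\ne0$ this was shown above, and for $\Pi(0)=0$ it follows by continuity in $\lambda$ or $\gamma$.

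Suppose that $f_0\ne0$. Subtracting the admissible sequence with numerator $f_n-f_0$, we find that $(0,1/\Pi(1),1/\Pi(2),\dots)$ is admissible. Compare its equations at $n=0$ with the identities of rational functions $L_j(1/\Pi)=0$. We get
\[
\lim_{n\to0}\frac{[t^j]\,\phi c^n}{\Pi(n)}=0,\qquad j\ge3 .
\]
So $\phi=qA$ is a polynomial, while $A$ is not. This forces $\lambda=1$ if $\beta\ne\pm2$, and $\gamma\in\{1,2\}$ if $\beta=-2$. In both cases $\Pi(0)=0$. The limit then shows that $\phi\log c$ is also a polynomial, which is impossible.

Hence $f_0=0$, and we obtain exactly H2 and H3. The values of $\nu_n$ are read off from (\ref{int}).

\section{The local case}

The operators $L_j$ preserve the finitely supported sequences, and also the sequences $\zeta^n\pi(n)$ with given $\zeta$ and polynomial $\pi$. So if (\ref{loc}) is admissible, each of its terms is admissible. We begin with a single term.

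In Lemmas 4 and 5, $\zeta$ is a root of unity of order $r$, $\pi$ is a monic polynomial of degree $d$, and the sequence $\zeta^n\pi(n)$ is admissible.

\begin{lem}
We have $c(\zeta t)=c(t)$. There is a polynomial $q$ of degree $1$ or $2$ such that the series $\hat q=k^d/c$ satisfies
\begin{equation}\label{qq}
\hat q(t)=q(t)\frac{A(\zeta t)}{A(t)},\qquad \hat q(t)^r=\prod_{i=0}^{r-1}q(\zeta^it).
\end{equation}
\end{lem}
{\it Proof}. Define $\tau(t)$ by $C(\tau)=\zeta C(t)$. Since $kH\,C^n=nC^n$, we have
\[
Xt^n=\frac AC\,\pi(kH)\frac{\tau^n}{A(\tau)} .
\]
This is $\tau^n$ times a polynomial in $n$ over the field $\CC((t))$. By admissibility it is also $(\zeta t)^n$ times a nonzero polynomial in $n$. Exponential polynomials with different bases are linearly independent, so $\tau=\zeta t$.

The coefficient of $n^d$ now shows that $q=\hat q\,A(t)/A(\zeta t)$ is a polynomial of degree at most $2$. The product formula follows because $\hat q(\zeta t)=\hat q(t)$. Finally $q\ne1$, since $\hat q=1-(dN+1)c_Nt^N+\cdots$. \hfill$\Box$

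\medskip
Thus $X$ is the substitution $t\to\zeta t$ followed by the differential operator $\LL=AC^{-1}\pi(kH)A(\zeta t)^{-1}$. Admissibility says exactly that $\LL$ has the form
\begin{equation}\label{form}
\sum_{i=0}^dw_i(t)\,t^{i-1}\partial_t^i,\qquad w_i\in\CC[t],\quad\deg w_i\le2 ;
\end{equation}
here $w_d=q$. Conjugation by any complex power of $t$ preserves this form.

\begin{lem}
Let $d\ge1$. Then $C$ is transcendental, unless $d=1$, $\zeta=1$ and $q$ is a square. There is a number $\alpha$ such that
\begin{equation}\label{pi}
\pi(n)=\prod_{i=0}^{d-1}\Big(n+\alpha-\frac id\Big)
\end{equation}
and $A_0=Ac^{-\alpha}$ has a rational logarithmic derivative. With $g(t)=A_0(\zeta t)$,
\begin{equation}\label{L0}
\LL_0:=t^\alpha\LL\,t^{-\alpha}=\frac q{\hat q}\Big(t^{1-1/d}\,\hat q^{\,1/d}\big(\partial_t-g'/g\big)\Big)^d .
\end{equation}
\end{lem}
{\it Proof}. The function $s=C^{1/d}$ satisfies
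\begin{equation}\label{s}
s'=\frac1d\,t^{1/d-1}\,\hat q^{\,-1/d}.
\end{equation}
By (\ref{qq}), the zeros of the algebraic function $\hat q$ have order at most $2/r$, and $s'=O(1/t)$ at infinity. Outside the stated exception, these orders are at most $d$. Then $s$ grows at most logarithmically at every point. A nonconstant algebraic function has a pole, so $s$ is transcendental.

Choose $\alpha$ so that the two sides of (\ref{pi}) have the same coefficient of $n^{d-1}$. Since $kH=d^{-1}s\partial_s$, there are constants $\kappa_i$ such that
\[
d^d\LL_0=A_0\Big(\partial_s^d+\sum_{i=2}^d\kappa_is^{-i}\partial_s^{d-i}\Big)g^{-1}.
\]
Write $\LL_0$ in the form (\ref{form}). Its two leading coefficients give
\begin{equation}\label{sub}
d\,\frac{g'}g+\binom d2\frac{s''}{s'}=-\frac{w_{d-1}}{tq},
\end{equation}
so $g'/g$ is rational. The functions $s'$ and $A_0/g=q/\hat q$ are algebraic. Hence $A_0^{-1}\LL_0\,g$, written in powers of $\partial_s$, has algebraic coefficients. For $d\ge2$ the function $s$ is transcendental, so all $\kappa_i$ vanish. This gives (\ref{pi}) and (\ref{L0}). \hfill$\Box$

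\begin{pr}
Up to rescaling $t$, the admissible sequences $\zeta^n\pi(n)$ with $d\ge1$ are given by (\ref{qq}), (\ref{pi}), (\ref{s}) and $A=A_0c^\alpha$, where $\alpha$ is arbitrary and one of the following holds.
\begin{itemize}
\item[\rm(i)] $d=1$, $\zeta=1$, and $qA_0'/A_0$ is a polynomial of degree at most $1$.
\item[\rm(ii)] $d=1$, and either $\zeta=-1$, $A_0=q(-t)^{-1/2}$, or $r=3,4$ and $q,A_0$ are the functions $q,A$ of {\rm T2}, {\rm T3} respectively.
\item[\rm(iii)] $d\ge2$, $\zeta=1$, and $A_0=\prod_v(1-t/v)^{\ve(v)}$, the product being over the distinct zeros of $q$. At each zero, of multiplicity $m$, the data are
\[
\begin{array}{c|c|c|c|c}
(d,m)&(2,1)&(2,2)&(3,2)&(4,2)\\ \hline
-\ve&0,\ \frac12&\mbox{any}&0,\ \frac13,\ \frac23&0,\ \frac12
\end{array}
\]
\item[\rm(iv)] $\zeta=-1$, and $q$, $A_0$ are even and are as in {\rm(i)} or {\rm(iii)}.
\end{itemize}
\end{pr}
{\it Proof}. Suppose first that $d\ge2$. Both $g$ and $gs$ are annihilated by $\LL_0$, so $s$ is meromorphic at every point where $tq(t)\ne0$. By (\ref{s}) it is not meromorphic at a zero of $\hat q$. So the set of zeros of $q$ is invariant under multiplication by $\zeta$. Either $\zeta=1$, or $\zeta=-1$ and $q$ is even. In both cases $\hat q=q$ and $g=A_0$.

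For every $d\ge1$, (\ref{sub}) now shows that $qg'/g$ is a polynomial of degree at most $1$. Hence
\begin{equation}\label{g}
g=e^{E(t)}\prod_v(1-t/v)^{\ve(v)},
\end{equation}
where $v$ runs over the distinct zeros of $q$. Here $E$ is zero or a fractional linear function. Its pole is at the double zero of $q$, or at infinity when $\deg q=1$.

\smallskip
{\it The case $d=1$.} The operator $\LL_0=q\partial_t-qg'/g$ has the form (\ref{form}). The only remaining condition is (\ref{qq}), that is, $g(t)/g(t/\zeta)=\hat q/q$. For $\zeta=1$ it is empty, and we have (i).

For $\zeta\ne1$ it requires $E(t/\zeta)=E(t)$, so $E=0$. It then reduces to
\begin{equation}\label{div}
m(v)+\ve(v)-\ve(v/\zeta)=\hat m(v),\qquad v\ne0 .
\end{equation}
Here $m(v)$ is the order of $q$ at $v$, $\hat m(v)$ is its average over the orbit $\{\zeta^iv\}$, and $\ve=0$ away from the zeros of $q$. On the orbit of a zero we have $\hat m>0$. So every point of this orbit is a zero of $q$ or $\zeta$ times a zero. Thus $r\le4$.

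For $r=4$ the zeros can be scaled to $\pm1$, and (\ref{div}) means $\ve(\pm1)=-1/2$. For $r=3$ they can be scaled to $1,\zeta$, and (\ref{div}) means $\ve(1)=-1/3$, $\ve(\zeta)=-2/3$. For $r=2$ it means $g=q^{-1/2}$ if $q$ is not even, and that $g$ is even if $q$ is even. This gives (ii) and (iv).

\smallskip
{\it The case $d\ge2$.} If $E\ne0$, then $\LL_01\sim t^{d-1}q\,(-E')^d$ at the pole of $E$. This is incompatible with $\LL_01=w_0/t$. So $E=0$.

The coefficients $w_i$ of the operator (\ref{L0}) are now rational, regular at $0$, and $O(t^2)$ at infinity. So (\ref{form}) holds exactly when they are regular at the zeros of $q$. At a zero $v$ of multiplicity $m$, with $\ve=\ve(v)$,
\[
\LL_0(t-v)^l=a\prod_{i=0}^{d-1}\Big(l-\ve-i\,\frac{d-m}d\Big)(t-v)^{l+m-d}+\cdots,\qquad a\ne0 .
\]
Regularity therefore requires
\begin{equation}\label{exp}
\{0,1,\dots,d-m-1\}\subset\Big\{\ve+i\,\frac{d-m}d:\ 0\le i<d\Big\}.
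\end{equation}

This condition is also sufficient. The coefficients $w_i$ with $i\ge d-m$ are always regular at $v$. If $d>m$, then by (\ref{exp}) the solutions $g\,(s-s(v))^i$ of $\LL_0$ include holomorphic functions vanishing to orders $0,\dots,d-m-1$. Their Wronskian is nonzero at $v$, so the other $d-m$ coefficients are regular as well.

If $d-m\ge2$, then (\ref{exp}) implies that $d-m$ divides $d$, and hence divides $m$. This leaves only $(d,m)=(4,2)$. If $d-m\le1$, then $(d,m)$ is $(2,1)$, $(2,2)$ or $(3,2)$. Solving (\ref{exp}) for $\ve$ gives the table. \hfill$\Box$

\medskip
Note that $E\ne0$ occurs only in case (i). When $E=0$, put $\gamma=-\sum_v\ve(v)$. Letting $t\to\infty$ in (\ref{L0}), we find that the sequence $\zeta^n\pi(n)$ has
\begin{equation}\label{nu}
\nu_n=q_2\,\zeta^n\prod_{i=0}^{d-1}\Big(n+\alpha+\gamma+\frac id\Big).
\end{equation}

\subsection*{End of the proof of Theorem 1}
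By Proposition 2 and Section 5, it remains to find the solutions of the form (\ref{loc}). Since $\mu_n\ne0$ for $n\ge1$, not all $\pi_\zeta$ vanish. Let $d$ be their largest degree.

\smallskip
{\it Case 1: $d=0$.} Here $\mu=\chi+\xi$, with $\chi$ periodic and nowhere zero. So $\xi_0\ne0$, and $A=p\,c^{1-D}$ by Lemma 1. For each $\zeta$ that occurs, (\ref{qq}) shows that $\hat q=1/c$ is rational and that its $r$th power is a polynomial. So $\hat q$ is a polynomial of degree $1$ or $2$. Since $A$ is not a polynomial, $D=0$ and $A=p/\hat q$.

If only $\zeta=1$ occurs, we have H4. Otherwise $\hat q(\zeta t)=\hat q(t)$ forces $\zeta=-1$ and, after rescaling, $\hat q=1-t^2$. Then $q(t)q(-t)=(1-t^2)^2$. If $q=1-t^2$, then $p$ is even and the solution is equivalent to H4. If not, we may take $q=(1+t)^2$. By (\ref{qq}), $(1-t)p$ is even, so $p=1+t$. This is S1.

Conversely, in H4 and S1 the terms $\zeta^n$ act by $t^n\mapsto\zeta^nq\,t^{n-1}$, and $\xi$ adds $\xi_0p/t$ to $X1$. This gives (\ref{tri}) with the listed $\nu_n$.

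\smallskip
{\it Case 2: $d\ge1$ and $C$ is algebraic.} By Lemma 5, $d=1$ and we may take $C=t/(1-t)$. Only $\zeta=1$ can occur, and $A$ is $e^E$ times a power of $1-t$. If $E=0$, this is a pair (I), which was treated in Section 5. If $E\ne0$, then $\xi=0$ by Lemma 1. So $\mu_n$ is proportional to $n$, and we are in M1.

\smallskip
{\it Case 3: $d\ge1$ and $C$ is transcendental.} By (\ref{qq}), $k^{d'}/c$ is algebraic for every degree $d'$ that occurs. So $k$ is transcendental, and all nonzero $\pi_\zeta$ have degree $d$. They also share the number $\alpha$, because $A'/A-\alpha c'/c$ is rational while $tc'/c=1/k-1$ is not. Thus $\hat q$, $A_0$ and $\pi$ are common to all $\zeta$, and
\[
\mu_n=\chi_n\pi(n)+\xi_n,
\]
with $\chi$ periodic and nowhere zero. By (\ref{nu}), $\deg q=2$ unless $E\ne0$.

We next determine $\alpha$. If $\xi=0$, then $\pi(0)=0$, so $\alpha=j/d$ with $0\le j<d$. The case $j=0$, $A_0=1$ is excluded, since $A$ is not a polynomial.

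If $\xi\ne0$, then by Lemma 1 it has a single nonzero term $\xi_D$, and $\alpha=1-D$, $A_0=p$. For $D=1$ the series $A$ would be a polynomial. For $D\ge2$ we would have $\mu_0=\chi_0\pi(0)\ne0$. So $D=0$ and $\alpha=1$. The term $\xi$ only adds $\xi_0p/t$ to $X1$. By (\ref{nu}), $\deg p=1$ gives $\nu_0=0$, and $\deg p=2$ gives $\nu_1=0$. Hence $A_0=1$. This is the value $j=d$ in M2, and it is admissible by Lemma 1(i).

If a single $\zeta$ occurs, Proposition 3 now gives M1, M2 and T1--T3, up to equivalence. Suppose that several occur. For $d\ge2$ they are $\pm1$, with $A$ even and $C$ odd, and an equivalence removes $\chi$.

For $d=1$ we compare the zeros of $\hat q$. They have order $2/3$ only when $r=3$, and then $A_0$ determines $\zeta$. They have order $1/2$ in two situations: $r=4$, where $A_0$ is even, and $r=2$ with $q$ neither even nor a square, where $A_0$ is not even. In all other cases their orders are integers. So the only possible combinations are $\{i,-i\}$, and $\{1,-1\}$ with the polynomial $q$ of $\zeta=-1$ even or a square. In all of these except the last, $A$ is even and $C$ is odd, and an equivalence leaves a single $\zeta$. In the last one we may take $q=(1+t)^2$. Then $C'=1/(1-t^2)$ and $A=1/(1-t)$, which is S3.

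Conversely, the sequences in M1, M2, T1--T3 and S3 are admissible by Proposition 3 and Lemma 1(i). Their $\nu_n$ are given by (\ref{nu}), or by $X=q\partial_t-a-a't$ for M1. Together with Proposition 1, this proves the theorem. \hfill$\Box$

\section{Conclusions}

Theorem 1 and Chihara's theorem \cite{Chi68} describe all orthogonal polynomials of Boas--Buck type. Several general facts can be read from the list. If $C(t)\ne t$, then $A$ and $C$ converge and $\mu_n=O(n^4)$. If in addition $\mu_n$ is bounded, then $t/C(t)$ is a polynomial of degree at most $2$. For $B=(1-z)^{-\lambda}$ this last property was taken as a hypothesis in \cite{Dem}.

The elliptic polynomials of \cite{Zh} have no positive orthogonality measure on the real line. The family T1 does have one for real $\beta$. Here $\LL=q\partial_t+q'/2$, so that
\[
b_n=(-1)^n\beta(2n+1),\qquad u_n=n^2,\qquad B(z)=\cos z-\sin z .
\]
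Write $2\beta=\rho^{-1}-\rho$ with $0<\rho<1$. The inverse of $w=C(t)$ is $t=\rho\,{\rm sn}(w/\rho)$, with modulus $\rho^2$. Applying the normalized functional $\sigma$ to (\ref{BB}) gives
\[
\langle\sigma,\cos xw-\sin xw\rangle=\sqrt{\big(1-{\rm sn}(w/\rho)\big)\big(1+\rho^2{\rm sn}(w/\rho)\big)} .
\]
The right side continues analytically along the real axis and changes sign under $w\to w+4\rho{\bf K}$, where ${\bf K}$ is the complete elliptic integral. Its Fourier series therefore represents $\sigma$ by a discrete measure, carried by odd multiples of $\pi/(4\rho{\bf K})$.

We have treated the case where a lowering operator $\bar C(\D)$ reproduces the family $P_n$. The problem of \cite{Zh} keeps the operator $\D$ but allows a different orthogonal family as the image, and it is not covered by Theorem 1. Classifying the orthogonal $P_n$ for which $\bar C(\D)P_{n+1}$ is again orthogonal would contain both problems, and we leave it open.

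\end{document}
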